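\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of the $R_\infty$ property\\ for pure Artin braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dekimpe, Gon\c{c}alves and Ocampo that the pure Artin braid group $P_n$ has the $R_\infty$ property for every $n\geq 3$. The proof treats all $n$ at once and needs no information about $\Aut(P_n)$. It uses only that $P_n$ is finitely generated and maps onto a free group of rank two. For any such group, linear algebra shows that every automorphism has eigenvalue $1$ on some factor of the lower central series, and hence has infinite Reidemeister number.
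\end{abstract}

\section{Introduction}

An automorphism $\alpha$ of a group $G$ defines an action of $G$ on itself by $g\cdot x=gx\alpha(g)^{-1}$. The orbits are the twisted conjugacy classes, or Reidemeister classes, of $\alpha$, and their number $R(\alpha)\in\{1,2,\ldots\}\cup\{\infty\}$ is the Reidemeister number. The notion comes from fixed point theory: if $\alpha$ is induced on a fundamental group by a selfmap of a space, these orbits index the fixed point classes of the map.

One says that $G$ has the $R_\infty$ property if none of its automorphisms has finite Reidemeister number. The question of which groups have this property goes back to Fel'shtyn and Hill \cite{FH}. Examples include the non-elementary hyperbolic groups \cite{F,LL}, the braid groups $B_n$ with $n\geq3$ \cite{FG} and the non-abelian right-angled Artin groups \cite{W}. A recent account for Artin and Coxeter groups is given in \cite{So}.

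Dekimpe, Gon\c{c}alves and Ocampo \cite{DGO} proved that the pure braid groups $P_n$ with $n\geq 3$ have the $R_\infty$ property. They start from explicit generators of $\Aut(P_n)$, identify a representation of $S_{n+1}$ by character computations, and apply a theorem of Stembridge on its eigenvalues. The groups $P_3$ and $P_4$ require other arguments. Calvez and Soroko \cite{CS} found a shorter, geometric proof. For $n\geq4$ it rests on the Ivanov--Korkmaz rigidity theorem for mapping class groups, the Masur--Minsky theorem that the curve complex is hyperbolic, and a lemma of Delzant. Both proofs thus depend on knowing the automorphisms of $P_n$ modulo its centre.

Our aim is to prove the theorem without any of these tools. The method goes back to the work of Gon\c{c}alves and Wong \cite{GW}, Roman'kov \cite{R}, and Dekimpe and Gon\c{c}alves \cite{DG} on free nilpotent groups, and we take two ideas from there. The first is that $R(\alpha)=\infty$ as soon as $\alpha$ has eigenvalue $1$ on a lower central factor. The second, in the form given in \cite[Section~2]{DG}, is that the eigenvalues of $\alpha$ on the abelianisation have product $\pm1$, so that a non-zero Lie bracket in which each of them is used twice yields the eigenvalue $1$. When the group is not free, the difficulty is to find a bracket that does not vanish. Witdouck \cite{W} overcame it for right-angled Artin groups with the help of a description of the graded automorphisms of their Lie algebras.

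What we add is that any epimorphism onto the free group $F_2$ of rank two supplies such a bracket, \emph{whether or not $\alpha$ preserves its kernel}. We keep only those eigenvalues whose generalised eigenspaces have non-zero image in the Lie algebra of $F_2$. They are permuted by Galois conjugation, so their product is still $\pm1$, and the resulting bracket is non-zero because its image is. We have not found this observation in the literature.

Section~\ref{sec:lie} recalls the classical facts that we use and contains a lemma on brackets. Section~\ref{sec:main} proves the theorem, and ends by noting that the argument extends to all finitely generated large groups.

\section{Pure braid groups and their Lie algebras}\label{sec:lie}

The pure braid group $P_n$ is the kernel of the natural map from the Artin braid group $B_n$ onto the symmetric group $S_n$. It is generated by $\binom n2$ elements, and $P_3\cong F_2\times\Z$ (see \cite[Section~9.3]{FM}). For $n\geq3$, forgetting all strands but the first three maps $P_n$ onto $P_3$. We therefore have epimorphisms
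\begin{equation}\label{eq:onto}
P_n\longrightarrow P_3\cong F_2\times\Z\longrightarrow F_2 .
\end{equation}
Nothing else about braids will be needed.

\medskip

Let $K=\overline{\Q}$ be the field of algebraic numbers. For a group $G$ with lower central series $\Gamma_1(G)=G$, $\Gamma_{i+1}(G)=[\Gamma_i(G),G]$, put
\[
L_i(G)=\bigl(\Gamma_i(G)/\Gamma_{i+1}(G)\bigr)\otimes_{\Z}K
\qquad\text{and}\qquad
L(G)=\bigoplus_{i\geq1}L_i(G).
\]
The group commutator makes $L(G)$ a graded Lie algebra over $K$, and a group homomorphism $f$ induces a homomorphism $f_*$ of graded Lie algebras \cite[Part~I, Chapter~II]{Se}. If $G$ is finitely generated, then so is each abelian group $\Gamma_i(G)/\Gamma_{i+1}(G)$.

By the classical theorem of Magnus and Witt \cite[Part~I, Chapter~IV, \S6]{Se}, $L(F_2)$ is the free Lie algebra on the two-dimensional space $L_1(F_2)$. That is, every linear map from $L_1(F_2)$ to a Lie algebra over $K$ extends to a Lie algebra homomorphism on $L(F_2)$.

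We write $[y_1,\ldots,y_c]$ for the iterated bracket $[\cdots[[y_1,y_2],y_3],\ldots,y_c]$.

\begin{lem}\label{lem:bracket}
Let $c\geq2$ and let $y_1,\ldots,y_c$ be non-zero elements of $L_1(F_2)$, with $y_1$ and $y_2$ linearly independent. Then $[y_1,\ldots,y_c]\neq0$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the Lie algebra with basis $e,h$ and bracket $[e,h]=e$. Since $K$ is infinite, some one-dimensional subspace of $L_1(F_2)$ contains none of the $y_i$. Choose a linear isomorphism $\theta\colon L_1(F_2)\to\mathfrak a$ taking this subspace to $Ke$. Then $\theta(y_i)=a_ie+b_ih$, where $b_i\neq0$ for all $i$ and $a_1b_2-a_2b_1\neq0$. Extending $\theta$ to $L(F_2)$, we obtain
\[
\theta([y_1,\ldots,y_c])=(a_1b_2-a_2b_1)\,b_3\cdots b_c\,e\neq0 .\qedhere
\]
\end{proof}

\section{The $R_\infty$ property for the groups $P_n$}\label{sec:main}

\subsection{The eigenvalue criterion}

The following criterion is known, see \cite[Corollary~4.2]{R} and \cite[Section~2]{DG}. We prove it to keep the paper self-contained.

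\begin{lem}\label{lem:criterion}
Let $G$ be a finitely generated group and let $\alpha\in\Aut(G)$. If $\alpha_*$ has eigenvalue $1$ on $L_c(G)$ for some $c\geq1$, then $R(\alpha)=\infty$.
\end{lem}

\begin{proof}
Take $c$ minimal. Passing to $G/\Gamma_{c+1}(G)$ does not change $L_1,\ldots,L_c$ and cannot increase the Reidemeister number. So we may assume that $\Gamma_{c+1}(G)=1$, and then $C=\Gamma_c(G)$ is central.

The subgroup $D=\{z\alpha(z)^{-1}\mid z\in C\}$ has infinite index in $C$, because $(C/D)\otimes K$ is the cokernel of $1-\alpha_*$ on $L_c(G)$, which is non-zero. For $i<c$, the minimality of $c$ shows that the fixed points of $\alpha$ in $\Gamma_i(G)/\Gamma_{i+1}(G)$ are torsion elements, so they form a finite group. The group $\Phi$ of fixed points of $\alpha$ in $G/C$ has a finite series whose factors embed in these groups. Hence $\Phi$ is finite.

Suppose that $x,y\in C$ and $x=gy\alpha(g)^{-1}$ with $g\in G$. Then $g\alpha(g)^{-1}=xy^{-1}\in C$, so $gC\in\Phi$. Replacing $g$ by $gz$ with $z\in C$ multiplies $g\alpha(g)^{-1}$ by $z\alpha(z)^{-1}\in D$, so the coset $xD$ is determined by $y$ and $gC$. Each Reidemeister class therefore meets at most $|\Phi|$ of the infinitely many cosets of $D$ in $C$, and $R(\alpha)=\infty$.
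\end{proof}

\subsection{Finding the eigenvalue $1$}

\begin{thm}\label{th:eigenvalue}
Let $G$ be a finitely generated group admitting an epimorphism $\pi\colon G\to F_2$, and let $r=\dim L_1(G)$. For every $\alpha\in\Aut(G)$ there is a $c\leq2r$ such that $\alpha_*$ has eigenvalue $1$ on $L_c(G)$.
\end{thm}

\begin{proof}
Write $L_1(G)$ as the direct sum of the generalised eigenspaces $V_\lambda$ of $\alpha_*$, and put
\[
S=\{\lambda\in K\mid \pi_*(V_\lambda)\neq0\}
\qquad\text{and}\qquad
d=\prod_{\lambda\in S}\lambda .
\]

We first show that $d=\pm1$. Choose $\Z$-bases for the abelianisations of $G$ and $F_2$ modulo torsion. They identify $L_1(G)$ with $K^r$ and $L_1(F_2)$ with $K^2$. On $L_1(G)$, the map $\alpha_*$ is then given by a matrix $A\in\GL(r,\Z)$ and the map $\pi_*$ by an integer matrix $B$, and $V_\lambda=\Ker\bigl((A-\lambda I)^r\bigr)$. Let $\tau\in\Gal(K/\Q)$ act on vectors coordinatewise. If $v\in V_\lambda$ and $Bv\neq0$, then $\tau(v)\in V_{\tau(\lambda)}$ and $B\tau(v)=\tau(Bv)\neq0$. So every $\tau$ permutes $S$, and $d$ is rational. The eigenvalues of $A$ and of $A^{-1}$ are algebraic integers, hence so are $d$ and $d^{-1}$. It follows that $d=\pm1$.

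Next we construct a non-zero bracket. Since $\pi$ is onto, the subspaces $\pi_*(V_\lambda)$ with $\lambda\in S$ span $L_1(F_2)$. So there are $\lambda_1,\lambda_2\in S$, possibly equal, and vectors $x_1\in V_{\lambda_1}$, $x_2\in V_{\lambda_2}$ such that $\pi_*(x_1)$ and $\pi_*(x_2)$ are linearly independent. Extend $\lambda_1,\lambda_2$ to a list $\lambda_1,\ldots,\lambda_c$ in which every element of $S$ occurs exactly twice, where $c=2|S|\leq2r$. For $3\leq i\leq c$ choose $x_i\in V_{\lambda_i}$ with $\pi_*(x_i)\neq0$. By Lemma~\ref{lem:bracket},
\[
\pi_*([x_1,\ldots,x_c])=[\pi_*(x_1),\ldots,\pi_*(x_c)]\neq0 .
\]

Consequently the linear map
\[
V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_c}\longrightarrow L_c(G),
\qquad
v_1\otimes\cdots\otimes v_c\longmapsto[v_1,\ldots,v_c],
\]
is non-zero. It intertwines $\alpha_*\otimes\cdots\otimes\alpha_*$ with $\alpha_*$. Putting $\alpha_*$ in triangular form on each $V_{\lambda_i}$, we see that the only eigenvalue on the tensor product is
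\[
\lambda_1\cdots\lambda_c=d^2=1 .
\]
The image is thus a non-zero invariant subspace of $L_c(G)$ on which the only eigenvalue of $\alpha_*$ is $1$.
\end{proof}

\begin{thm}[Dekimpe, Gon\c{c}alves and Ocampo \cite{DGO}]\label{th:main}
For every $n\geq3$, the pure Artin braid group $P_n$ has the $R_\infty$ property.
\end{thm}

\begin{proof}
The group $P_n$ is finitely generated and maps onto $F_2$ by \eqref{eq:onto}. Given $\alpha\in\Aut(P_n)$, Theorem~\ref{th:eigenvalue} shows that $\alpha_*$ has eigenvalue $1$ on some $L_c(P_n)$, and Lemma~\ref{lem:criterion} gives $R(\alpha)=\infty$.
\end{proof}

\begin{rem}
For $P_n$ the proof finds the eigenvalue $1$ in some degree $c\leq n(n-1)$. The computations in \cite{DGO} locate it in degree $2$ when $n\geq5$. We do not recover this refinement, which the $R_\infty$ property does not require. In the generality of Theorem~\ref{th:eigenvalue} the bound $2r$ is optimal, as the free group of rank $r$ shows \cite[Section~2]{DG}.
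\end{rem}

\begin{rem}
A group is called large if some subgroup of finite index maps onto $F_2$. The argument above shows that \emph{every finitely generated large group $G$ has the $R_\infty$ property}.

Indeed, suppose that a subgroup of finite index $m$ maps onto $F_2$, and let $N$ be the intersection of the finitely many subgroups of index $m$ in $G$. Then $N$ is characteristic, of finite index and finitely generated. Its image in $F_2$ has finite index and so is free of rank at least two. Hence $N$ also maps onto $F_2$. For $\alpha\in\Aut(G)$, Theorem~\ref{th:eigenvalue} and Lemma~\ref{lem:criterion} give $R(\alpha|_N)=\infty$. Thus $N$ has infinitely many orbits in $G$ under the action $g\cdot x=gx\alpha(g)^{-1}$. Each $G$-orbit is a union of at most $[G:N]$ of them, so $R(\alpha)=\infty$.

In particular, this reproves the $R_\infty$ property for $B_n$ with $n\geq3$ \cite{FG} and for the non-abelian right-angled Artin groups \cite{W}, which retract onto $F_2$.
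\end{rem}

\begin{thebibliography}{DGO}

\bibitem[CS]{CS} M.~Calvez and I.~Soroko, Property $R_\infty$ for some spherical and affine Artin--Tits groups, \emph{J. Group Theory} \textbf{25} (2022), 1045--1054. arXiv:2106.13260.

\bibitem[DG]{DG} K.~Dekimpe and D.~L.~Gon\c{c}alves, The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 737--746. arXiv:1303.1346.

\bibitem[DGO]{DGO} K.~Dekimpe, D.~L.~Gon\c{c}alves and O.~Ocampo, The $R_\infty$ property for pure Artin braid groups, \emph{Monatsh. Math.} \textbf{195} (2021), 15--33. arXiv:2006.08286.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[F]{F} A.~Fel'shtyn, The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite, \emph{J. Math. Sci. (N.Y.)} \textbf{119} (2004), 117--123.

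\bibitem[FG]{FG} A.~Fel'shtyn and D.~L.~Gon\c{c}alves, Twisted conjugacy classes in symplectic groups, mapping class groups and braid groups (with an appendix written jointly with F.~Dahmani), \emph{Geom. Dedicata} \textbf{146} (2010), 211--223.

\bibitem[FH]{FH} A.~Fel'shtyn and R.~Hill, The Reidemeister zeta function with applications to Nielsen theory and a connection with Reidemeister torsion, \emph{$K$-Theory} \textbf{8} (1994), 367--393.

\bibitem[GW]{GW} D.~L.~Gon\c{c}alves and P.~Wong, Twisted conjugacy classes in nilpotent groups, \emph{J. Reine Angew. Math.} \textbf{633} (2009), 11--27. arXiv:0706.3425.

\bibitem[LL]{LL} G.~Levitt and M.~Lustig, Most automorphisms of a hyperbolic group have very simple dynamics, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{33} (2000), 507--517.

\bibitem[R]{R} V.~Roman'kov, Twisted conjugacy classes in nilpotent groups, \emph{J. Pure Appl. Algebra} \textbf{215} (2011), 664--671.

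\bibitem[Se]{Se} J.-P.~Serre, \emph{Lie Algebras and Lie Groups}, second edition, Lecture Notes in Mathematics 1500, Springer, 1992.

\bibitem[So]{So} I.~Soroko, Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving, arXiv:2610.13904 (2026).

\bibitem[W]{W} T.~Witdouck, The $R_\infty$-property for right-angled Artin groups and their nilpotent quotients, arXiv:2304.01077 (2023).

\end{thebibliography}

\end{document}
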